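\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{{\varepsilon}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Sy}{{\mathcal S}}
\newcommand{\Ob}{{\mathcal O}}

\begin{document}

\title[Gauge equivalence outside arbitrary obstacles]{Gauge Equivalence and Inverse Magnetic Scattering outside Arbitrary Obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Schr\"odinger operators with long-range magnetic and short-range electric potentials outside an arbitrary obstacle in $\R^n$. For $n\geq3$ the S-matrix determines the obstacle, the electric potential, and the magnetic potential up to a gauge which is trivial at infinity. The same holds for $n=2$ among fields with rapidly decreasing differences. This proves two conjectures of Eskin and Isozaki, without their conditions on the flux or on the long-range field. We also remove the rapid decrease in two cases: when one obstacle is convex, and when one operator has an electric potential of order $|x|^{-2-\e}$ and no bounded solution at zero energy.
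\end{abstract}

\maketitle

\section{Introduction}

Let $\Ob\subset\R^n$, $n\geq 2$, be a nonempty bounded open set with smooth boundary such that $\Omega=\R^n\setminus\overline\Ob$ is connected. The {\it obstacle} $\Ob$ may have any shape and several components. Let
$$
H=(D-A(x))^2+V(x),\qquad D=-i\nabla,
$$
be the Dirichlet Schr\"odinger operator in $\Omega$, with real $A,V\in C^\infty(\overline\Omega)$. We extend $A$ and $V$ smoothly to $\R^n$, and denote the magnetic field by $B=dA$. We write $f\in\Sy^\mu$ if $\partial^\beta f=O(|x|^{\mu-|\beta|})$ at infinity for all $\beta$. Our standing assumption is that, for some $0<\e<1$,
\begin{equation}\label{class}
V\in\Sy^{-1-\e},\qquad A-A_0\in\Sy^{-1-\e},\qquad x\cdot A_0(x)=0,
\end{equation}
where the {\it long-range part} $A_0\in C^\infty(\R^n\setminus\{0\})$ is homogeneous of degree $-1$.

\begin{definition}
The {\it gauge group} ${\bf G}(\overline\Omega)$ consists of the unimodular $g\in C^\infty(\overline\Omega)$ such that $g(x)-g_\infty(\hat x)\in\Sy^{-\e}$ for some $g_\infty\in C^\infty(S^{n-1})$, where $\hat x=x/|x|$. Operators $H^{(1)},H^{(2)}$ are {\it gauge equivalent} if
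$$
\Omega^{(1)}=\Omega^{(2)},\qquad V^{(1)}=V^{(2)},\qquad A^{(2)}=A^{(1)}-i\bar g\nabla g
$$
for some $g$ in the gauge group. They are {\it strictly equivalent} if one can take $g_\infty=1$. In that case $A_0^{(1)}=A_0^{(2)}$.
\end{definition}

Every smooth unimodular function on $S^{n-1}$ occurs as $g_\infty$. For $n=2$ its winding number is realized by using the polar angle about a point of $\Ob$.

Each $H$ is strictly equivalent to an operator with $x\cdot A=0$ for large $|x|$. Hence the wave operators $W_\pm=\mbox{s-}\lim_{t\to\pm\infty}e^{itH}1_\Omega e^{it\Delta}$ exist and are complete (see \cite{LoTh87}, \cite{EIO}, \cite{EI}). Let $S=W_+^*W_-$, and let $\widehat S(\lambda)$, $\lambda>0$, be the S-matrix, a unitary operator on $L^2(S^{n-1})$. For gauge equivalent operators we have
\begin{equation}\label{Sgauge}
\widehat S^{(2)}(\lambda)=g_\infty(\omega)\,\widehat S^{(1)}(\lambda)\,\overline{g_\infty(-\omega)},\qquad\forall\lambda>0 .
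\end{equation}
S-matrices related by (\ref{Sgauge}) are also called {\it gauge equivalent}. The inverse problem is to decide whether (\ref{Sgauge}) forces the operators to be gauge equivalent.

The high-energy limit of $S$ along lines that miss the obstacle was computed in \cite{Nic00}, \cite{We02}, \cite{BaWe09}. Building on this and on \cite{EIO}, Eskin and Isozaki \cite{EI} showed that $S$ determines the gauge class of $H$ when $A_0$ is known. They treated unknown $A_0$ for a given convex obstacle, assuming that the total flux is not in $2\pi\Z$ if $n=2$, and that $dA_0\neq0$ if $n\geq3$. In both cases they conjectured that convexity is unnecessary. Ballesteros and Weder \cite{BaWe15} later observed that the second term of the high-energy asymptotics mixes $V$ with $A_0$, so that the argument for convex obstacles needs $V$ to be known. For $n=2$, a convex obstacle, known $V$ and rapidly decreasing $B\neq0$, they determined $A_0$ under a condition of support or of analyticity.

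For $n=2$ these results rest on the support theorem for the Radon transform, and so they require rapid decrease of the fields or of their differences. The difficulty is that functions such as $r^{-m}\cos m\theta$, $m\geq2$, have zero integral over every line that misses the origin. Such terms also obstruct the recovery of asymptotics at infinity in the plane, see \cite{WeYa05}.

In \S2 we prove both conjectures of \cite{EI}. The obstacle and $V$ are unknown, and nothing is assumed about the flux or $dA_0$ (Theorem \ref{main}). This settles the problem for $n\geq3$. We find $A_0$ from waves reflected at the points where the obstacle touches its convex hull. The obstacle is essential here, since in all of $\R^n$ the operator $g(-\Delta)\bar g$ has $S=1$ whenever $g_\infty$ is even.

The rest of the paper concerns the rapid decrease for $n=2$. In \S3 we remove it when one obstacle is convex. In \S4 we remove it for arbitrary obstacles when $V^{(1)}\in\Sy^{-2-\e}$, under a condition at zero energy which holds if $V^{(1)}\geq0$. There the terms invisible to the Radon transform are detected at low energy. Theorem \ref{classes} collects the consequences for gauge classes, and after it we state the two-dimensional case that remains open.

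\section{Inverse scattering for arbitrary obstacles}

From now on $H^{(1)},H^{(2)}$ are two operators satisfying (\ref{class}), and
$$
q=V^{(2)}-V^{(1)},\qquad b=B^{(2)}-B^{(1)} .
$$

\begin{theorem}\label{main}
Let $n\geq2$. If $n=2$, assume that
\begin{equation}\label{rapid}
q(x),\ b(x)=O(|x|^{-N}),\qquad\forall N .
\end{equation}
If $\widehat S^{(1)}(\lambda)=\widehat S^{(2)}(\lambda)$ for all $\lambda>0$, then $H^{(1)}$ and $H^{(2)}$ are strictly equivalent. In particular $A^{(1)}_0=A^{(2)}_0$.
\end{theorem}

We shall reduce this to the following special case of \cite[Theorem 2.1]{EI} (see also \cite[Theorem 5.7]{EIO}). It is proved by the boundary control method, and is not affected by the observation in \cite{BaWe15}.

\smallskip\noindent
(EI)\ \ {\it If $S^{(1)}=S^{(2)}$, and $A^{(1)}=A^{(2)}$, $V^{(1)}=V^{(2)}$ for large $|x|$, then $H^{(1)}$ and $H^{(2)}$ are gauge equivalent.}

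\smallskip\noindent
The gauge in (EI) is constant near infinity, so the equivalence is strict.

We first compute $S$ on waves that focus at a point $x_0\in\overline\Omega$. Put
$$
I_A(x,\omega)=\int_0^\infty A(x+s\omega)\cdot\omega\,ds .
$$
Let $\Phi(x)$ be the integral of $A$ over the segment from $x_0$ to $x$, and let $\tilde A=A-\nabla\Phi$. For $\varphi\in C_0^\infty(\R^n\setminus\{0\})$ and $h>0$, let $\varphi_h^\pm$ be the function with unitary Fourier transform
$$
h^{n/2}\exp\big(iI_A(x_0,\pm\hat\xi)-ix_0\cdot\xi\big)\,\varphi(h\xi).
$$
Parts (1) and (2) below are variants of the high-velocity limits in \cite{Nic00}, \cite{BaWe15}, and the use of angular momentum follows \cite{LoTh87}. Reflected rays were used in \cite{Ma76} to find the convex hull, and in \cite{Es04} for magnetic boundary value problems.

\begin{lemma}\label{focus}
The following limits hold as $h\to0$.

{\rm(1)} Suppose the closed half-lines $x_0-\overline{\R}_+\xi$, $\xi\in{\rm supp}\,\varphi$, and $x_0+\overline{\R}_+\xi$, $\xi\in{\rm supp}\,\psi$, lie in $\Omega$. Then $(S\varphi_h^-,\psi_h^+)\to(\varphi,\psi)$.

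{\rm(2)} Suppose in addition that $\varphi=\psi=\rho e^{i\vartheta}$, where $\rho$ is real and $\vartheta$ is real, even and homogeneous of degree $0$. Then
$$
\frac{{\rm Im}\,(S\varphi_h^-,\varphi_h^+)}{h}\to-\int\frac{\rho(\xi)^2}{2|\xi|}\int_{x_0+\R\hat\xi}\big(V+|\tilde A|^2-2\tilde A\cdot\nabla\vartheta(x-x_0)\big)\,ds\,d\xi .
$$

{\rm(3)} Suppose $x_0\in\partial\Omega$ and $\{(x-x_0)\cdot\nu>0\}\subset\Omega$, where $|\nu|=1$. Let $\sigma$ be the reflection in $\nu^\perp$. If ${\rm supp}\,\varphi\subset\{\xi\cdot\nu<0\}$, then $(S\varphi_h^-,\psi_h^+)\to-(\varphi\circ\sigma,\psi)$ for every $\psi$.
\end{lemma}

{\bf Proof:}
Translations preserve (\ref{class}), so let $x_0=0$. Then $\Phi(x)-I_A(0,\hat x)\in\Sy^{-\e}$, $\tilde A\in\Sy^{-1}$, $x\cdot\tilde A=0$ and $\tilde A(0)=0$. With $M_{jk}=x_jD_k-x_kD_j$ we get
$$
e^{-i\Phi}He^{i\Phi}=-\Delta+P,\qquad
P=-2\sum_{j<k}\frac{x_j\tilde A_k-x_k\tilde A_j}{|x|^2}M_{jk}+i\,{\rm div}\tilde A+|\tilde A|^2+V .
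$$
All the coefficients here are bounded by $C\langle x\rangle^{-1-\e}$, where $\langle x\rangle=(1+|x|^2)^{1/2}$.

Let $w(t)=e^{it\Delta}\check\varphi$ and $w_h(t,x)=h^{-n/2}w(t/h^2,x/h)$. By non-stationary phase, $w$ and its derivatives are $O((1+|t|+|x|)^{-\infty})$ where $x/2t$ stays outside a neighborhood of ${\rm supp}\,\varphi$. The function $M_{jk}w_h$ has the same form as $w_h$. Therefore
\begin{equation}\label{Pw}
\|Pw_h(t)\|\leq C\langle t/h\rangle^{-1-\e}.
\end{equation}
We shall also use the standard asymptotics in $L^2$
\begin{equation}\label{free}
w(t,x)=(2it)^{-n/2}e^{i|x|^2/4t}\varphi(x/2t)+o(1),\qquad |t|\to\infty .
\end{equation}

(1) Choose a real $\chi\in\Sy^0$, supported in $\Omega$, equal to $1$ near $0$ and on a conic neighborhood of $-{\rm supp}\,\varphi$. Put
$$
u_h=e^{i\Phi}\chi w_h,\qquad e_h=(H-i\partial_t)u_h,\qquad z(t)=e^{itH}u_h(t),
$$
so that $z'=ie^{itH}e_h$. For $t\leq0$ the terms of $e_h$ containing $\nabla\chi$ have norm $O(h^\infty\langle t\rangle^{-\infty})$. Hence $\int_{-\infty}^0\|e_h\|dt=O(h)$ by (\ref{Pw}). By (\ref{free}), $z(-\infty)=W_-\varphi_h^-$. Thus $W_-\varphi^-_h=h^{-n/2}\check\varphi(x/h)+o(1)$. The same argument applies to $W_+\psi_h^+$, and (1) follows.

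(2) Now take $\chi=1$ on a conic neighborhood of ${\rm supp}\,\varphi$ as well. Then $\int_\R\|e_h\|dt=O(h)$, $z(\pm\infty)=W_\pm\varphi_h^\pm$ and $z(\infty)=z(t)+O(h)$. Consequently
\begin{equation}\label{second}
(z(-\infty),z(\infty))=\|\varphi\|^2-i\int_\R(e_h,u_h)\,dt+O(h^2).
\end{equation}
Up to $O(h^\infty)$ the integral equals $h\int(Pw_h,w_h)(h\tau)\,d\tau$. We apply (\ref{free}) to $w$ and $M_{jk}w$. For $\tau\neq0$ this gives
$$
{\rm Re}\,(Pw_h,w_h)(h\tau)\to\int\rho(\xi)^2\big(V+|\tilde A|^2-2\tilde A\cdot\nabla\vartheta\big)(2\tau\xi)\,d\xi .
$$
Dominated convergence, justified by (\ref{Pw}), proves (2).

(3) Let $\nu=(0,\dots,0,1)$. In a small ball $U$ about $0$ we have $\Omega=\{x_n>-\beta(x')\}$ with $0\leq\beta=O(|x'|^2)$. Define $w_h$ from the profile $\varphi-\varphi\circ\sigma$, so that $w_h=0$ on $x_n=0$. Choose $c>0$ with $|\xi_n|\geq3c|\xi|$ on ${\rm supp}\,\varphi$, and let $\Gamma=\{x_n\geq c|x|\}$. Put
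$$
\kappa(x)=(x',\,x_n+\zeta(\hat x)\beta(x')),
$$
where $\zeta$ is smooth on the sphere, $\zeta=0$ on $\Gamma$ and $\zeta=1$ for $x_n\leq0$. Then $\kappa'=1+O(|x|)$ and $\kappa''$ is bounded. Take $\chi\in\Sy^0$ supported in $U\cup\Gamma$, equal to $1$ near $0$ and on a conic neighborhood of $(-{\rm supp}\,\varphi)\cup\sigma({\rm supp}\,\varphi)$. The function $u_h=e^{i\Phi}\chi\, w_h(t,\kappa(x))$ lies in the domain of $H$.

On $\Gamma$ we estimate $e_h$ as before. On $(U\cap\Omega)\setminus\Gamma$,
$$
|e_h|\leq C\big(|x||\nabla^2w_h|+|\nabla w_h|+|w_h|\big)\circ\kappa .
$$
There $|\kappa_n|\leq2c|\kappa|$ if $U$ is small, so the non-stationary phase bound applies. This part of $e_h$ has norm $O(h^{-1}\langle t/h^2\rangle^{-\infty})$. Thus again $\int_\R\|e_h\|dt=O(h)$, and (\ref{second}) remains valid. This time $z(-\infty)=W_-\varphi_h^-$ and $z(\infty)=-W_+(\varphi\circ\sigma)_h^+$, which proves (3).
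\qed

\medskip
Put $I=I_{A^{(2)}}-I_{A^{(1)}}$ and $F=\overline{\Ob^{(1)}}\cup\overline{\Ob^{(2)}}$.

\begin{lemma}\label{rays}
Suppose $S^{(1)}=S^{(2)}$.

{\rm(1)} If the line $\ell=x_0+\R\omega$ misses $F$, then
\begin{equation}\label{line}
I(x_0,\omega)-I(x_0,-\omega)\in2\pi\Z,\qquad\int_\ell b(e,\omega)\,ds=0\quad(e\in\R^n),
\end{equation}
\begin{equation}\label{lineq}
\int_\ell q\,ds=\int_\ell\Big(|\tilde A^{(1)}|^2-|\tilde A^{(2)}|^2-2\tilde A^{(2)}\cdot\nabla_xI\Big(x_0,\frac{x-x_0}{|x-x_0|}\Big)\Big)ds .
\end{equation}

{\rm(2)} If $x_0$ maximizes $x\cdot\nu$ on $F$, then $x_0\in\partial\Omega^{(1)}\cap\partial\Omega^{(2)}$ and
\begin{equation}\label{broken}
I(x_0,\omega)=I(x_0,-\sigma\omega)\qquad\mbox{for }\ \omega\cdot\nu>0 .
\end{equation}
\end{lemma}

{\bf Proof:}
The first relation in (\ref{line}) follows from Lemma \ref{focus}(1). Its derivative in $x_0$ is the second. For (\ref{lineq}), take $\rho$ supported near $\omega$. Apply Lemma \ref{focus}(2) to $H^{(1)}$ with $\vartheta=0$, and to $H^{(2)}$ with $\vartheta=-I(x_0,\cdot)$ near $\omega$. By (\ref{line}) the states $\varphi_h^\pm$ are the same in both cases, so the two limits agree.

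In (2) we may assume $x_0\in\partial\Omega^{(1)}$. Suppose $x_0\in\Omega^{(2)}$. By Lemma \ref{focus}(1), the matrix elements of $S^{(2)}$ between profiles supported in $\{\xi\cdot\nu<0\}$ and in $\{\xi\cdot\nu>0\}$ tend to zero. This contradicts Lemma \ref{focus}(3) for $S^{(1)}$. So Lemma \ref{focus}(3) applies to both operators, and gives (\ref{broken}) modulo $2\pi$. The two sides are continuous and agree at $\omega=\nu$.
\qed

\medskip
{\bf Proof of Theorem \ref{main}:}
Let $K$ be the convex hull of $F$. We first show that $b=0$ outside $K$. For $n=2$ this follows from (\ref{rapid}), (\ref{line}) and the support theorem \cite{He99}: a rapidly decreasing continuous function with zero integral over all lines missing a compact convex set vanishes outside that set.

For $n\geq3$ let $\Pi$ be a two-dimensional plane missing $K$. The contraction of $dA_0^{(j)}$ with $x$ vanishes, so its restriction to $\Pi$ is $O(|x|^{-3})$. Hence $b|_\Pi$ is integrable. Its Radon transform vanishes by (\ref{line}), so $b|_\Pi=0$. Such planes through a given point outside $K$ form a nonempty open set, and therefore $b=0$ at that point.

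For $e\perp\omega$, an integration by parts gives
\begin{equation}\label{dI}
e\cdot\nabla_\omega I(x_0,\omega)=(A_0^{(2)}-A_0^{(1)})(\omega)\cdot e+\int_0^\infty s\,b(x_0+s\omega)(e,\omega)\,ds .
\end{equation}
Given $\nu$, choose $x_0$ as in Lemma \ref{rays}(2). The map $-\sigma$ fixes $\nu$ and reverses $\nu^\perp$. So (\ref{broken}) shows that the left side of (\ref{dI}) vanishes at $\omega=\nu$. The integral vanishes too, because $x_0+s\nu\notin K$ for $s>0$. Since $A_0^{(j)}(\nu)\cdot\nu=0$, we obtain $A_0^{(1)}(\nu)=A_0^{(2)}(\nu)$.

Thus $A^{(2)}-A^{(1)}\in\Sy^{-1-\e}$ is closed near infinity, and there it is the gradient of a function in $\Sy^{-\e}$. After a strict equivalence, $A^{(1)}=A^{(2)}$ outside a ball. The right side of (\ref{lineq}) then vanishes for lines missing this ball. The argument used for $b$ gives $q=0$ outside the ball. (For $n\geq3$ apply it to the integrable function $\Delta_\Pi(q|_\Pi)$, and use that $q\to0$ at infinity.) Now (EI) completes the proof.
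\qed

\section{The two-dimensional case: convex obstacles}

Let $n=2$. If $\Ob$ is convex, then (\ref{broken}) is available at every boundary point, and it can replace the support theorem. Energy identities for rays reflected by convex obstacles appear in \cite{Es04} and \cite{IlSa16}, for bounded domains. We need a version in the whole exterior domain, which we obtain by the Fourier series method of \cite{GuKa80}. Let $\sigma_x$ be the reflection in the tangent direction at $x\in\partial\Omega$.

\begin{lemma}\label{energy}
Let $\Ob$ be convex. Let $u\in C^\infty(\overline\Omega\times S^1)$ be real and bounded, with mean $u_0(x)$ over $S^1$. Suppose that $\omega\cdot\nabla_xu$ is a polynomial of degree at most one in $\omega$, that $\nabla_x(u-u_0)=O(|x|^{-1-\e})$, and that $u(x,\sigma_x\omega)=u(x,\omega)$ on $\partial\Omega$. Then $\nabla_xu=\nabla u_0$.
\end{lemma}

{\bf Proof:}
Write $\omega=(\cos\vartheta,\sin\vartheta)$ and $u=\sum u_l(x)e^{il\vartheta}$. Since $\omega\cdot\nabla=e^{i\vartheta}\partial+e^{-i\vartheta}\bar\partial$, we have $\partial u_l+\bar\partial u_{l+2}=0$ for $l\geq1$. The boundary condition says that $u_le^{il\tau}$ is real, where $\tau$ is the angle of the tangent. Let $\kappa\geq0$ be the curvature of $\partial\Ob$. By Stokes' formula, with $\partial\Omega$ traversed clockwise,
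$$
\|\partial u_l\|^2-\|\bar\partial u_l\|^2=\frac12\int_{\partial\Omega}{\rm Im}\,(\bar u_l\,du_l)=\frac l2\int_{\partial\Omega}\kappa|u_l|^2ds\geq0,\qquad l\geq1 .
$$
The circle $|x|=\rho$ contributes only $O(\rho^{-\e})$, which disappears in the limit. Hence $\|\bar\partial u_{l+2}\|=\|\partial u_l\|\geq\|\bar\partial u_l\|$. These norms are square summable in $l$, so they all vanish. Finally $u_{-l}=\bar u_l$.
\qed

\begin{theorem}\label{convex}
Let $n=2$ and let $\Ob^{(1)}$ be convex. If $\widehat S^{(1)}(\lambda)=\widehat S^{(2)}(\lambda)$ for all $\lambda>0$, then $H^{(1)}$ and $H^{(2)}$ are strictly equivalent.
\end{theorem}

{\bf Proof:}
By Lemma \ref{rays}(2), $\Ob^{(2)}\subset\Ob^{(1)}$ and $\partial\Omega^{(1)}\subset\partial\Omega^{(2)}$. Since $\Omega^{(2)}$ is connected, the two obstacles coincide. Call this obstacle $\Ob$.

Letting $\omega$ become tangent in (\ref{broken}), we see that the integer in (\ref{line}) is zero for tangent lines. By continuity it is zero for all lines missing $\Ob$. For $x\in\overline\Omega$, at least one of the half-lines $x\pm\R_+\omega$ misses $\Ob$. Put $u(x,\omega)=I(x,\pm\omega)$ with the corresponding sign. The two expressions differ by a smooth function of the line, which vanishes to infinite order on the lines missing $\Ob$. On the remaining set the sign is locally constant. So $u$ is smooth.

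We have $\omega\cdot\nabla_xu=-(A^{(2)}-A^{(1)})\cdot\omega$, and (\ref{broken}) gives the boundary condition of Lemma \ref{energy}. For large $|x|$ we may use the sign with $\pm x\cdot\omega\geq0$. Since $b\in\Sy^{-2-\e}$ when $n=2$, this shows that $u$ is bounded and that
$$
\nabla_xu=-(A^{(2)}-A^{(1)})(x)+O(|x|^{-1-\e}).
$$
Lemma \ref{energy} yields $A^{(2)}-A^{(1)}=-\nabla u_0$. Thus $b=0$ in $\Omega$, and (\ref{dI}) gives $A_0^{(1)}=A_0^{(2)}$ as before. After a strict equivalence, $A^{(1)}=A^{(2)}$.

Now put $J(x,\omega)=\int_0^\infty q(x+s\omega)ds$. By (\ref{lineq}), $J(x,\omega)=-J(x,-\omega)$ on lines missing $\Ob$. In the proof of Lemma \ref{focus}(3) the function $u_h$ is the same for both operators, and $e_h^{(2)}-e_h^{(1)}=qu_h$. By (\ref{second}) and (\ref{free}),
$$
0=\lim_{h\to0}\frac1h\int_\R(qu_h,u_h)\,dt=\int\frac{|\varphi(\xi)|^2}{2|\xi|}\big(J(x_0,-\hat\xi)+J(x_0,\sigma\hat\xi)\big)\,d\xi .
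$$
So Lemma \ref{energy} applies in the same way to $u(x,\omega)=\pm J(x,\pm\omega)$. This function is odd in $\omega$, so $u_0=0$, and $q=-\omega\cdot\nabla_xu=0$.
\qed

\section{The two-dimensional case: low energies}

We return to arbitrary obstacles. The decay assumption in the next theorem concerns $V^{(1)}$ alone.

\begin{theorem}\label{low}
Let $n=2$ and $V^{(1)}\in\Sy^{-2-\e}$. Assume either that $A_0^{(1)}=A_0^{(2)}$, or that
\begin{equation}\label{NR}
H^{(1)}v=0,\ \ v|_{\partial\Omega^{(1)}}=0\ \ \mbox{has no bounded solution }v\neq0 .
\end{equation}
If $\widehat S^{(1)}(\lambda)=\widehat S^{(2)}(\lambda)$ for all $\lambda>0$, then $H^{(1)}$ and $H^{(2)}$ are strictly equivalent.
\end{theorem}

Condition (\ref{NR}) holds if $V^{(1)}\geq0$. Indeed, a solution then satisfies $\|(D-A^{(1)})(\zeta v)\|\leq\|v\nabla\zeta\|$ for real $\zeta\in C_0^\infty(\R^2)$. Logarithmic cutoffs give $(D-A^{(1)})v=0$. So $|v|$ is constant, hence zero.

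Our task is to prove (\ref{rapid}). We use polar coordinates $(r,\theta)$, and put
$$
e_l=(2\pi)^{-1/2}e^{il\theta},\qquad \Z_m=\{\pm m,\pm(m+2),\pm(m+4),\dots\}.
$$
The first lemma is an asymptotic form of the classical description of the kernel of the exterior Radon transform.

\begin{lemma}\label{tails}
Let $f\in\Sy^{-1-\e}$ be smooth on $\R^2$. Suppose its integrals over lines at distance $d$ from $0$ are $O(d^{1-\rho})$. Then for every non-integer $\rho'\in(2,\rho)$,
$$
f-\sum_{2\leq m<\rho'}r^{-m}f_m(\theta)\in\Sy^{-\rho'},
$$
where $f_m$ is smooth and its Fourier coefficients are supported in $\Z_m$.
\end{lemma}

{\bf Proof:}
The Radon transform satisfies $\partial_p^j\partial_\omega^iRf(\omega,p)=O(|p|^{-\e-j})$. Interpolation on dyadic intervals improves this to $O(|p|^{1-\rho'-j})$. The slice theorem, applied to $\Delta f\in L^1$, gives $2\pi\hat f(\tau\omega)=\int Rf(\omega,p)e^{-i\tau p}dp$ for $\tau\neq0$. Hence, near $\xi=0$,
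$$
\hat f(\xi)=\sum_{0\leq j<\rho'-2}|\xi|^jc_j(\hat\xi)+h(\xi),\qquad\partial^\beta h=O(|\xi|^{\rho'-2-|\beta|}),
$$
where $c_j$ is smooth and $c_j(-\omega)=(-1)^jc_j(\omega)$. Away from $0$ the function $\hat f\in L^2$ is smooth and rapidly decreasing with its derivatives. On inverting the Fourier transform, $h$ contributes an element of $\Sy^{-\rho'}$. The $j$-th term contributes $r^{-j-2}f_{j+2}(\theta)$, with the same Fourier modes $l\equiv j\pmod 2$. The modes with $|l|\leq j$ disappear, because they are polynomials in $\xi$.
\qed

\medskip
Next let $\alpha\in\R$, let $W\in C^\infty(S^1)$ be real, and put
$$
\Lambda=(D_\theta-\alpha)^2+W,\qquad L=-(t\partial_t)^2+\Lambda-t^2,\qquad t>0 .
$$
On an eigenspace of $\Lambda$ with eigenvalue $\mu^2$, ${\rm Re}\,\mu\geq0$, the operator $L$ is the Bessel operator $L_\mu$. We write $u\simeq v$ if $T^{-1}\int_1^T\|u-v\|^2_{L^2(S^1)}t\,dt\to0$. For a fixed small $\eta>0$, define
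\begin{align*}
\|u\|_\gamma^2&=\int_0^1t^{2\gamma}\|u\|^2_{H^1(S^1)}\frac{dt}t+\int_1^\infty t^{-1}\|u\|^2_{H^1(S^1)}\frac{dt}t,\\
|G|_\gamma^2&=\int_0^1t^{2\gamma}\|G\|^2_{L^2(S^1)}\frac{dt}t+\int_1^\infty t^{-1+2\eta}\|G\|^2_{L^2(S^1)}\frac{dt}t .
\end{align*}

\begin{lemma}\label{apriori}
Suppose $|\gamma|\neq{\rm Re}\,\mu$ for all $\mu$. If $u$ is smooth, vanishes for small $t$, and $u\simeq t^{-1/2}(u_+e^{it}+u_-e^{-it})$ with $u_\pm\in L^2(S^1)$, then
$$
\|u\|_\gamma\leq C\big(|Lu|_\gamma+\|u_+\|+\|u_-\|\big).
$$
\end{lemma}

{\bf Proof:}
Assume that the right side is finite. It suffices to treat each eigenfunction separately, with a constant independent of $\mu$. So let $u$ be scalar, $G=L_\mu u$ and $\kappa=\mu^2-1/4$. The function $y=t^{1/2}u$ satisfies
$$
y''+(1-\kappa t^{-2})y=-t^{-3/2}G ,
$$
and the right side is integrable at infinity. Thus $y-u_+e^{it}-u_-e^{-it}$ tends to $0$ with its derivative.

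For a fixed $\mu$, Gronwall's inequality bounds $y$ and $y'$ on any $[t_0,\infty)$. Plancherel's theorem in $\log t$ gives $\|t^\gamma v\|\leq C\|t^\gamma(\mu^2-(t\partial_t)^2)v\|$ in $L^2(dt/t)$ for $v\in C_0^\infty(0,\infty)$. We apply this to $u$ cut off to $t<2t_0$. The term $t^2u$ is absorbed if $t_0$ is small. This proves the estimate for each fixed $\mu$.

Now let $\mu$ be large. Take a cutoff $\zeta$ equal to $1$ on $(0,2]$ and to $0$ beyond $3$. Pairing the equation with $t^{2\gamma}\zeta^2u$ gives
\begin{equation}\label{ell}
\int_0^2t^{2\gamma}\big(|tu'|^2+\mu^2|u|^2\big)\frac{dt}t\leq C|G|_\gamma^2+C\int_2^3|u|^2dt .
\end{equation}
Suppose for a moment that $u=0$ for $t\leq1$. The function $\mathcal E=|y'|^2+(1-\kappa t^{-2})|y|^2$ satisfies $\mathcal E(1)=0$, $\mathcal E(\infty)=2|u_+|^2+2|u_-|^2$ and
$$
\mathcal E'=2\kappa t^{-3}|y|^2-2t^{-3/2}{\rm Re}\,(G\bar y').
$$
Put $N=\int t^{-3/2}|Gy'|dt$. Both $\sup\mathcal E$ and $2\kappa\int t^{-3}|y|^2dt$ are at most $\mathcal E(\infty)+2N$. Since $|y'|^2\leq\mathcal E+\kappa t^{-2}|y|^2$, we get
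$$
N^2\leq|G|_\gamma^2\int t^{-1-2\eta}|y'|^2dt\leq C|G|_\gamma^2\,(\mathcal E(\infty)+N).
$$
Hence $\kappa\int t^{-2}|u|^2dt\leq C(\mathcal E(\infty)+|G|^2_\gamma)$. For general $u$, apply this after multiplying by a cutoff that rises from $0$ to $1$ on $[1,2]$, and bound the commutator by (\ref{ell}). The result is
$$
\kappa\int_2^\infty t^{-2}|u|^2dt\leq C\Big(|u_+|^2+|u_-|^2+|G|_\gamma^2+\int_2^3|u|^2dt\Big).
$$
The last term is absorbed for large $\mu$. Together with (\ref{ell}) this proves the lemma.
\qed

\medskip
{\bf Proof of Theorem \ref{low}:}
{\it Step 1. Normalization.}
In (\ref{lineq}) let $x_0$ be the point of $\ell$ nearest to $0$, with $d=|x_0|$ large. Since $B^{(j)}\in\Sy^{-2-\e}$,
$$
|\tilde A^{(j)}(x_0+s\omega)|=\frac1{|s|}\Big|\int_0^sB^{(j)}(x_0+s'\omega)s'ds'\Big|\leq\frac{C|s|\,d^{-\e}}{(d+|s|)^2}.
$$
By (\ref{dI}), $\nabla_\omega I(x_0,\pm\omega)$ is bounded. So $\int_\ell q=O(d^{-1-\e})$. Put $\delta=\e/2$. Lemma \ref{tails} gives
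$$
q-r^{-2}W(\theta)\in\Sy^{-2-\delta}
$$
for some real smooth $W$. If $A_0^{(1)}=A_0^{(2)}$ and $b=O(r^{-m})$ with $m\geq3$, then $\nabla_\omega I=O(d^{2-m})$. Moreover $\tilde A^{(2)}-\tilde A^{(1)}$ then obeys the bound above with $d^{2-m}$ in place of $d^{-\e}$. In that case
\begin{equation}\label{Rq}
\int_\ell q\,ds=O(d^{1-m-\e}).
\end{equation}

Write $A_0^{(j)}=\alpha_j(\theta)d\theta$. Letting $d\to\infty$ in (\ref{line}), we find that
$$
g(\theta)=\exp\Big(i\int_0^\theta(\alpha_2-\alpha_1)\Big)
$$
has period $\pi$. Transform $H^{(2)}$ by a gauge with limit $\bar g$. Then apply gauges with a common limit to both operators. We can arrange that, for large $r$,
\begin{equation}\label{norm}
A^{(j)}=(\alpha+a^{(j)})\,d\theta,\quad a^{(j)}\in\Sy^{-\e},\quad 0\leq\alpha<1,\qquad \widehat S^{(1)}=g\,\widehat S^{(2)}\bar g .
\end{equation}
If the original long-range parts agree, then $g=1$. For $\lambda=k^2\leq1$ and $t=kr$,
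$$
r^2(H^{(j)}-k^2)=L^{(j)}+P^{(j)} .
$$
Here $L^{(2)}$ is the operator $L$ above, and $L^{(1)}$ is the same with $W=0$. The letter $P$ now denotes first order operators in $D_\theta$ with coefficients $O(r^{-\delta})$. Fix $\eta<\delta/2$ so small that Lemma \ref{apriori} applies to $L^{(2)}$ with $\gamma=1-\eta$, and $\eta<\min(\alpha,1-\alpha)$ if $\alpha\neq0$.

\smallskip
{\it Step 2. Eigenfunctions at low energy.}
We use the generalized Fourier transform $\mathcal F(\lambda)$ of $H=H^{(j)}$ associated with $W_-$; see \cite[Theorems 3.6 and 4.5]{EIO}. After multiplication by an absolute constant it has the following properties. The integral $\int_0^1\|\mathcal F(\lambda)u\|^2d\lambda$ is a constant multiple of $\|1_{(0,1)}(H)u\|^2$. For $f\in C^\infty(S^1)$, the function $\psi=\mathcal F(k^2)^*f$ solves the Dirichlet problem for $(H-k^2)\psi=0$, and
\begin{equation}\label{asym}
\psi\simeq(2\pi t)^{-1/2}\big(e^{-i(t-\pi/4)}\tau f+e^{i(t-\pi/4)}\widehat S(k^2)f\big),\qquad \tau f(\theta)=f(\theta+\pi).
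\end{equation}

By elliptic regularity $1_{r<\rho}1_{(0,1)}(H)$ is Hilbert--Schmidt. Hence the integral $\int_0^1\|1_{r<\rho}\mathcal F(\lambda)^*\|^2d\lambda$ is finite. So there is a sequence $k\to0$ along which
\begin{equation}\label{local}
\|1_{r<\rho}\mathcal F^{(j)}(k^2)^*\|=o(1/k),\qquad j=1,2,\quad\forall\rho .
\end{equation}
All limits below are taken along this sequence or its subsequences.

Let $\chi(r)$ vanish for $r\leq R$ and equal $1$ for $r\geq2R$. Omitting $j$, put
$$
\Psi=\chi\psi,\qquad\Gamma=[r^2H,\chi]\psi,\qquad E=L\Psi=\Gamma-P\Psi .
$$
The function $\Gamma$ is supported in $R\leq r\leq2R$, and its norm in $L^2(d\theta\,dt/t)$ is $o(1/k)$. For $u$ supported in $r\geq R$ we have $|Pu|_\gamma\leq CR^{\eta-\delta}\|u\|_\gamma$. Also $|P\Psi|_\gamma<\infty$, because $\int_{r<\rho}(|\psi|^2+|\nabla\psi|^2)dx=O(\rho)$. So, if $R$ is large, Lemma \ref{apriori} holds with $L+P$ in place of $L$ for linear combinations of the $\Psi^{(j)}$. Only finitely many $\gamma$ will be used. In particular
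\begin{equation}\label{Psi}
\|\Psi\|_{1-\eta}=o(k^{-\eta}),\qquad\mbox{uniformly for }\|f\|=1 .
\end{equation}

To keep track of errors, let $w_\sigma(t)=t^\sigma$ for $t\leq1$ and $w_\sigma(t)=t^{-1/2}$ for $t\geq1$. For $G$ supported in $r=t/k\geq R$, put
$$
[G]_\sigma=\int r^\eta w_\sigma(t)\|G\|_{L^2(S^1)}\frac{dt}t .
$$
Let $\langle\cdot,\cdot\rangle$ be the inner product for $d\theta\,dt/t$, or for $dt/t$ on functions of $t$ alone. Since $w_{\sigma+\eta}\leq k^\eta r^\eta w_\sigma$, the condition $[G]_\sigma\to0$ implies
\begin{equation}\label{small}
\langle G,Z\rangle=\begin{cases}o(1)&\mbox{if }\|Z(t)\|\leq C(1+\log r)w_\sigma(t),\\ o(k^\eta)&\mbox{if }\|Z(t)\|\leq Cw_{\sigma+\eta}(t).\end{cases}
\end{equation}
As $2\eta<\delta$, the Schwarz inequality gives
\begin{equation}\label{Pu}
[Pu]_\sigma\leq Ck^\eta\|u\|_{\sigma-\eta}.
\end{equation}
Hence $[E]_1\to0$ by (\ref{Psi}).

Let $\phi$ be a normalized eigenfunction of $\Lambda$ with $\mu\geq0$. By (\ref{asym}), the component $(\Psi,\phi)$ is asymptotic to a combination $cJ_\mu+c'Y_\mu$ of Bessel functions, where
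\begin{equation}\label{cc}
c+ic'=e^{-i\pi\mu/2}(\tau f,\phi),\qquad c-ic'=e^{i\pi\mu/2}(\widehat Sf,\phi).
\end{equation}
Green's formula and the Wronskian $t(J_\mu Y_\mu'-J_\mu'Y_\mu)=2/\pi$ give
\begin{equation}\label{green}
\langle E,J_\mu\phi\rangle=-\tfrac2\pi c',\qquad\langle E,Y_\mu\phi\rangle=\tfrac2\pi c .
\end{equation}
It follows from (\ref{small}) that
\begin{equation}\label{cprime}
c'\ \mbox{ and }\ \|\tau\widehat S^*\phi-e^{i\pi\mu}\phi\|\ \mbox{ are }\ \begin{cases}o(1),&\mu\geq1,\\ o(k^\eta),&\mu\geq1+\eta .\end{cases}
\end{equation}

\smallskip
{\it Step 3. $W=0$.}
Let $T^{(j)}$ be a weak limit of $\tau\widehat S^{(j)}(k^2)^*$. These are contractions, and $T^{(1)}=gT^{(2)}\bar g$. Eigenvectors of a contraction with distinct unimodular eigenvalues are orthogonal. By (\ref{cprime}),
\begin{equation}\label{T1}
T^{(1)}e_l=e^{i\pi|l-\alpha|}e_l
\end{equation}
for all $l$ with at most two exceptions. Let $\mu_i^2$ be the eigenvalues of $(D_\theta-\alpha)^2+W$ in increasing order, with orthonormal eigenfunctions $\phi_i$. For large $i$, the function $g\phi_i$ is an eigenvector of $T^{(1)}$ with eigenvalue $e^{i\pi\mu_i}$. Hence $\mu_i\in\pm\alpha+\Z$ for all large $i$.

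By the min-max principle, $\mu_i^2$ differs from the $i$-th eigenvalue of $(D_\theta-\alpha)^2$ by $O(1)$. So the two coincide for large $i$, and the difference of the heat traces is an entire function of the time $s$. On the other hand, this difference has the standard expansion
$$
(4\pi s)^{-1/2}\int_0^{2\pi}\Big(-sW+\frac{s^2}2W^2\Big)d\theta+O(s^{5/2}).
$$
Thus $W=0$. From now on $L^{(1)}=L^{(2)}=L$, and $\psi,\Psi,E,c,c'$ refer to $H^{(1)}$.

\smallskip
{\it Step 4. Under {\rm(\ref{NR})}, $g$ is constant.}
Fix $f$. Let $X=\|1_{r<3R}\psi\|$ and $M=X+k^\eta$. Lemma \ref{apriori} and (\ref{Pu}) give
$$
\|\Psi\|_{-\eta}\leq Ck^{-\eta}M,\qquad[E]_0\leq CM .
$$
Suppose $X/M\not\to0$. By elliptic regularity, a subsequence of $\psi/M$ converges locally to a solution $v\neq0$ of the problem in (\ref{NR}). With $L^2$ referring to $d\theta\,dr/r$, it satisfies
$$
\chi v\in r^\eta L^2,\qquad E_\infty:=\lim E/M=\big((D_\theta-\alpha)^2-(r\partial_r)^2\big)(\chi v)\in r^{\eta-\delta}L^2 .
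$$
By the Mellin transform, the part of $\chi v$ in the modes $l\neq\alpha$ lies in $r^{-\eta}L^2$. If $\alpha=0$, the remaining mode is bounded provided that
\begin{equation}\label{flux}
\int(E_\infty,e_0)\frac{dr}r=0 .
\end{equation}
Elliptic estimates on dyadic annuli now show that $v$ is bounded if $\alpha\neq0$ or if (\ref{flux}) holds. Either would contradict (\ref{NR}).

Let $\alpha\neq0$. We conclude that $X/M\to0$, so $[E]_0\to0$. By (\ref{green}), $c'\to0$ in every mode, and (\ref{T1}) holds for every $l$. The vectors $ge_2$ and $ge_{-1}$ are eigenvectors of $T^{(1)}$, with eigenvalues $e^{-i\pi\alpha}$ and $-e^{i\pi\alpha}$. Since $e^{i\pi\alpha}\neq e^{-i\pi\alpha}$, the first is orthogonal to $e_0,e_{-2},\dots$, and the second to $e_1,e_3,\dots$. As $g$ has only even modes, it is constant.

Let $\alpha=0$. Then (\ref{cprime}) reads $(\widehat S^{(j)*}-1)e_l=o(k^\eta)$ for $|l|\geq2$. The constants grow at most linearly in $|l|$, because $|J_l|\leq C|l|w_2$. So the same estimate holds for every smooth function without the modes $0,\pm1$. Suppose $g$ is not constant, and choose an even $l\neq0$ with $(ge_l,e_0)\neq0$. From
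$$
(\widehat S^{(1)*}-1)ge_l=g(\widehat S^{(2)*}-1)e_l
$$
we get $(\widehat S^{(1)*}-1)e_0=o(k^\eta)$. Take $f=\phi=e_0$. Then $c\to1$ and $c'=o(k^\eta)$. The function $Z=Y_0-\frac2\pi(\log k)J_0$ is $O((1+\log r)w_0)$, and $\langle E,Ze_0\rangle\to2/\pi$ by (\ref{green}). Hence $M$ is bounded below, and $X/M\to1$. Moreover $\langle E/M,J_0e_0\rangle\to0$. Since $[E/M]_0$ is bounded, this yields (\ref{flux}), a contradiction.

Thus, under either hypothesis of the theorem, $\widehat S^{(1)}=\widehat S^{(2)}$ in (\ref{norm}).

\smallskip
{\it Step 5. The leading term of the difference.}
Suppose that (\ref{rapid}) fails. Apply Lemma \ref{tails} first to $b$, using (\ref{line}), and then to $q$, using (\ref{Rq}). Since $W=0$ and $b\in\Sy^{-2-\e}$, there is an integer $m\geq3$ such that
$$
q-r^{-m}q_m(\theta),\ \ b-r^{-m}b_m(\theta)\in\Sy^{-m-\delta},\qquad(q_m,b_m)\neq0,
$$
and the modes of $q_m,b_m$ lie in $\Z_m$. Put $a_m=b_m/(2-m)$. From $\partial_r(a^{(2)}-a^{(1)})=rb$ we get
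$$
r^2(H^{(2)}-H^{(1)})=r^{2-m}(Q+P),\qquad Q=q_m-a_m(D_\theta-\alpha)-(D_\theta-\alpha)a_m .
$$
The matrix $Q_{l',l}=(Qe_l,e_{l'})$ is Hermitian, and it vanishes unless $l'-l\in\Z_m$. In terms of Fourier coefficients,
$$
Q_{l+N,l}=\hat q_m(N)-(2l+N-2\alpha)\,\hat a_m(N).
$$
As $q_m$ and $a_m$ are real, we reach a contradiction once we prove that
\begin{equation}\label{goal}
\mbox{for each positive $N\in\Z_m$,\ \ $Q_{l+N,l}=0$ for two different $l$.}
\end{equation}

Let $\Theta=k^{2-m}(\Psi^{(2)}-\Psi^{(1)})$, with the same $f$ for both operators. Then $\Theta\simeq0$ by (\ref{asym}), and
$$
(L+P^{(2)})\Theta=k^{2-m}(\Gamma^{(2)}-\Gamma^{(1)})-t^{2-m}(Q+P)\Psi .
$$
Lemma \ref{apriori} and (\ref{Psi}) give $\|\Theta\|_{m-1-\eta}=o(k^{-\eta})$. By (\ref{Pu}) it follows that $[L\Theta+t^{2-m}Q\Psi]_{m-1}\to0$. For $l'\in\Z$ put $\nu=|l'-\alpha|$ and $G_\nu=t^{2-m}J_\nu$. Green's formula gives $\langle L\Theta,J_\nu e_{l'}\rangle=0$. So (\ref{small}) yields
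\begin{equation}\label{orth}
\langle\Psi,G_\nu Qe_{l'}\rangle=\begin{cases}o(1),&\nu=m-1,\\ o(k^\eta),&\nu>m-1 .\end{cases}
\end{equation}
Here we used that $\nu>m-1$ implies $\nu>m-1+\eta$.

We shall combine this with the Weber--Schafheitlin integral \cite[\S13.41]{Wa44}. For real $\mu,\nu$ with $\mu+\nu>m-2$ it states, with $\mathit\Gamma$ the gamma function,
\begin{equation}\label{WS}
\langle J_\mu,G_\nu\rangle=\frac{2^{1-m}\,\mathit\Gamma(m-1)\,\mathit\Gamma\big(\frac{\mu+\nu-m+2}2\big)}
{\mathit\Gamma\big(\frac{m+\nu-\mu}2\big)\,\mathit\Gamma\big(\frac{m+\mu-\nu}2\big)\,\mathit\Gamma\big(\frac{m+\mu+\nu}2\big)} .
\end{equation}
This vanishes exactly when $\nu-\mu\in\Z_m$.

\smallskip
{\it Step 6. Proof of {\rm(\ref{goal})}.}
A subscript $l$ on $\Psi,E,c,c'$ will refer to the mode $e_l$. Since $[E]_1\to0$, we have $\Psi_l-c_lJ_{|l-\alpha|}-c_l'Y_{|l-\alpha|}\to0$ locally uniformly. By Lemma \ref{apriori}, $\|\Psi\|_{1+\eta}$ is bounded. For $\nu>m-1$ the left side of (\ref{orth}) is a bounded functional in this norm. For such $\nu$ we may therefore pass to a weak limit in (\ref{orth}).

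(a) Let $\alpha\neq0$. Take $f=e_p$ with $p\in\{0,1\}$, and put $s=p-\alpha$, so that $0<|s|<1$. By (\ref{cc}) and (\ref{cprime}), the other modes of the same parity as $p$ tend to zero. The limit of $\Psi_p$ is $\beta_+J_s+\beta_-J_{-s}$ with $(\beta_+,\beta_-)\neq0$. Take $l'=p\pm N$, so that $\nu=N\pm s$. Then (\ref{orth}) and (\ref{WS}) give
$$
\beta_-Q_{p+N,p}=0,\qquad\beta_+Q_{p-N,p}=0 .
$$
Thus $Q_{l+N,l}=0$ for some $l\in\{0,-N\}$ and for some $l\in\{1,1-N\}$. These sets are disjoint, since $N\geq3$.

(b) Let $\alpha=0$ and $N\geq m+2$. Take $f=e_p$ with $p=(N-m)/2+1$. By (\ref{cprime}) and the unitarity of $\widehat S$, the limit of $\Psi$ is a nonzero multiple of $J_pe_p$. For $l'=p-N$ we have $\nu\geq m$ and $\nu-p=m-2\notin\Z_m$. So $Q_{p-N,p}=0$. In the same way $f=e_{-p}$ gives $Q_{N-p,-p}=0$. The corresponding values $l=p-N$ and $l=-p$ are different, since $m\neq2$.

(c) Let $\alpha=0$ and $N=m$. By (b), $Q_{l',l}=0$ unless $|l'-l|=m$. Take $f=e_1$. Then $|c_1|\to1$, and $c_l,c'_l=o(k^\eta)$ for $|l|\geq2$. Let $G=G_{m\pm1}$, so that $G=O(t^{2\pm1})$ at $0$. For $\mu=|l|$ the function
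$$
Z(t)=\frac\pi2\Big(J_\mu(t)\int_{t_0}^tY_\mu G\,\frac{ds}s-Y_\mu(t)\int_0^tJ_\mu G\,\frac{ds}s\Big)
$$
solves $L_\mu Z=G$. Green's formula gives
\begin{equation}\label{green2}
\langle\Psi_l,G\rangle=\langle E_l,Z\rangle+c_l\langle J_\mu,G\rangle+c_l'\int_{t_0}^\infty Y_\mu G\,\frac{dt}t .
\end{equation}
We use (\ref{orth}) with $l'=1\pm m$. It involves only the modes $l=1$ and $l=1\pm2m$. For the latter $\mu\geq5$, and the choice $t_0=\infty$ gives $Z=O(w_{2\pm1})$. By (\ref{small}) these modes can be absorbed in the right side of (\ref{orth}). Hence
\begin{equation}\label{last}
Q_{1+m,1}\langle\Psi_1,G_{m+1}\rangle=o(k^\eta),\qquad Q_{1-m,1}\langle\Psi_1,G_{m-1}\rangle=o(1).
\end{equation}

For $l=1$ and $G=G_{m+1}$ choose $t_0=0$, so that $Z=O(w_3)$. By (\ref{WS}), $\langle J_\mu,G_{m+1}\rangle$ is an even function of $\mu\in(-3,3)$ with simple zeros at $\pm1$. Letting $\mu\to1$ in $Y_\mu=(J_\mu\cos\pi\mu-J_{-\mu})/\sin\pi\mu$, we see that $\langle Y_1,G_{m+1}\rangle\neq0$. So (\ref{green2}) and (\ref{last}) give $Q_{1+m,1}c_1'=o(k^\eta)$.

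Suppose $Q_{1+m,1}\neq0$. Then $c_1'=o(k^\eta)$. For $G=G_{m-1}$ choose $t_0=k$. Then $Z=O((1+\log r)w_1)$, and the last integral in (\ref{green2}) is $O(|\log k|)$. Therefore
$$
\langle\Psi_1,G_{m-1}\rangle=c_1\langle J_1,G_{m-1}\rangle+o(1).
$$
By (\ref{WS}) this does not tend to zero, and so $Q_{1-m,1}=0$.

Thus $Q_{l+m,l}=0$ for some $l\in\{1,1-m\}$. The choice $f=e_{-1}$ gives the same for some $l\in\{-1,-1-m\}$. These sets are disjoint because $m\geq3$.

This proves (\ref{goal}), and hence (\ref{rapid}). Since $q$ and $b$ are gauge invariant, Theorem \ref{main} applies to the original operators.
\qed

\bigskip
We can now state the correspondence between gauge classes.

\begin{theorem}\label{classes}
Let $H^{(1)},H^{(2)}$ satisfy {\rm(\ref{class})}, with arbitrary obstacles. If $n=2$, assume one of the following:

{\rm(i)} condition {\rm(\ref{rapid})} holds;

{\rm(ii)} $\Ob^{(1)}$ is convex;

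{\rm(iii)} $V^{(1)}\in\Sy^{-2-\e}$ and {\rm(\ref{NR})} holds.

\noindent
Then $H^{(1)}$ and $H^{(2)}$ are gauge equivalent if and only if their S-matrices are gauge equivalent.
\end{theorem}

{\bf Proof:}
Suppose (\ref{Sgauge}) holds, and choose $g\in{\bf G}(\overline{\Omega^{(1)}})$ with the given $g_\infty$. Then $gH^{(1)}\bar g$ and $H^{(2)}$ have the same S-matrix. Conditions (i)--(iii) are gauge invariant, so Theorem \ref{main}, \ref{convex} or \ref{low} applies. The other implication was recalled in \S1.
\qed

\bigskip
In particular, if $V^{(1)}=0$, no additional hypothesis is needed in any dimension. We expect that (i)--(iii) can be omitted altogether, but we have not proved this. The open case is that of two non-convex obstacles in the plane, where (\ref{rapid}) is not assumed and each operator has either a more slowly decaying electric potential or a bounded solution at zero energy.

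\end{document}
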